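\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\newcommand{\inth}{{\textstyle\int}}
\newcommand{\op}{{\sf op}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Maschke's theorem and the Gorenstein property]
{Homological Integrals, Maschke's Theorem\\ and the Gorenstein Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a homological Maschke theorem for arbitrary Hopf algebras: the
counit is nonzero on some homological integral if and only if the Hopf
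algebra is Artin-Schelter regular of type FP. No chain condition, polynomial
identity or Gorenstein hypothesis is assumed. This answers a question of Lu,
Wu and Zhang. We also prove that a noetherian Hopf algebra with an integral
is Artin-Schelter Gorenstein, and deduce this property for three classes of
noetherian Hopf algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Throughout, $H$ is a Hopf algebra over an arbitrary field $k$, with counit
$\epsilon$ and antipode $S$. Two classical theorems describe what a nonzero
integral $t\in H$ does. By Sweedler \cite{Sw}, its existence forces $H$ to be
finite dimensional, and hence Frobenius. By Larson and Sweedler \cite{LS}, $H$
is then semisimple exactly when $\epsilon(t)\neq0$. This paper extends both
theorems to higher homological degree.

Lu, Wu and Zhang \cite{LWZ1} defined integrals for an Artin-Schelter (AS)
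Gorenstein Hopf algebra of injective dimension $d$. Their right integral is
the one-dimensional left module $\inth^r=\Ext^d_{H^\op}(k,H)$. They considered
two conditions:

\smallskip
(Cond1) The map $\Ext^d_H(\inth^r,H)\to\Ext^d_H(\inth^r,k)$ induced by
$\epsilon$ is bijective.

(Cond2) $\Ext^d_H(T,k)=0$ for all simple left modules $T\not\cong\inth^r$.
\smallskip

\noindent
Their main theorem \cite[Theorem 0.1]{LWZ1} says that a noetherian affine PI
Hopf algebra is regular, that is, of finite global dimension, if and only if
it satisfies both. They asked whether (Cond1) is enough
\cite[Question 3.6]{LWZ1}. The question is repeated in
\cite[Question 2.13]{Go}, and to our knowledge it has remained open.

The answer is yes, and the hypotheses on $H$ can be removed as well. For this
we need integrals that make sense before $H$ is known to be Gorenstein. By an
{\it integral of degree $d$} we mean a nonzero class
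$$t\in\Ext^d_H(V,H)\quad\text{with}\quad th=\epsilon(h)t\quad
\text{for all }h\in H,$$
where $V$ is a finite dimensional left module and $\Ext^i_H(V,H)=0$ for $i<d$.
Its image in $\Ext^d_H(V,k)$ is written $\epsilon(t)$. We say that $H$ is of
{\it type FP} if the left and right trivial modules have finite resolutions by
finitely generated projective modules.

\begin{theorem}\label{thmA}
For any Hopf algebra $H$ and any $d\geq0$ the following are equivalent.
\begin{enumerate}
\item[(a)] $H$ has an integral $t$ of degree $d$ with $\epsilon(t)\neq0$.
\item[(b)] $H$ is AS-Gorenstein of dimension $d$ and satisfies
\textup{(Cond1)}.
\item[(c)] $H$ is AS-regular of dimension $d$ and of type FP.
\end{enumerate}
These conditions imply \textup{(Cond2)}. If $H$ is noetherian or has countable
dimension over $k$, then ``of type FP'' may be deleted from \textup{(c)}.
\end{theorem}

\begin{corollary}\label{corA}
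An AS-Gorenstein Hopf algebra that is noetherian or affine is regular if and
only if it satisfies \textup{(Cond1)}.
\end{corollary}

Noetherian affine PI Hopf algebras are AS-Gorenstein \cite[Theorem 0.1]{WZ},
so Corollary \ref{corA} settles the question above. There is a known analogue
in commutative algebra: a noetherian local ring $R$ with residue field $k$ is
regular precisely when $\Ext_R(k,R)\to\Ext_R(k,k)$ is nonzero; see \cite{AI}.
The same map appears in rational homotopy theory as the evaluation map
\cite{FHT}.

Our second theorem corresponds to Sweedler's. Brown and Goodearl \cite{BG}
asked whether every noetherian Hopf algebra has finite injective dimension,
and the question is now usually posed for the AS-Gorenstein property; see the
recent report \cite{Br}. We reduce it to the existence of a single integral.

\begin{theorem}\label{thmB}
For a noetherian Hopf algebra $H$ the following are equivalent.
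\begin{enumerate}
\item[(a)] $H$ is AS-Gorenstein.
\item[(b)] $H$ has an integral.
\item[(c)] The right modules $\Ext^i_H(k,H)$ are not all zero, and the first
nonzero one has a nonzero finite dimensional submodule.
\end{enumerate}
\end{theorem}

The closest earlier criterion is due to Brown and Zhang \cite[Lemma 3.2]{BZ};
see also \cite[Section 2]{Br}. There finite injective dimension is a
hypothesis, while here it is a conclusion. For group algebras, results of this
kind were proved by Farrell \cite{Fa}, assuming finite cohomological dimension,
and by Margolis \cite{Ma} without that assumption. Theorem \ref{thmB} uses
Sciandra's theorem that a noetherian Hopf algebra has bijective antipode
\cite[Theorem 6.1]{Sc}; Theorem \ref{thmA} does not. A version without chain
conditions is given in Theorem \ref{thmGor}.

Condition (c) can often be checked by ring theory alone. A noetherian ring is
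{\it fully bounded} if, in each prime factor, every essential one-sided ideal
contains a nonzero ideal. It is {\it normally separated} if, for all primes
$P\subsetneq P'$, the ideal $P'/P$ contains a nonzero normal element.

\begin{theorem}\label{thmC}
Let $A$ be a noetherian algebra and $A\to H$ an algebra map such that the Hopf
algebra $H$ is a finitely generated $A$-module on each side. Assume one of the
following.
\begin{enumerate}
\item[(a)] $A$ is fully bounded.
\item[(b)] $A$ is normally separated.
\item[(c)] The left $A$-module $k$ has finite projective dimension, and every
$\Ext^i_A(k,A)$ is finite dimensional.
\end{enumerate}
Then $H$ is AS-Gorenstein, and it is regular if and only if \textup{(Cond1)}
holds.
\end{theorem}

One may take $A=H$. Noetherian PI rings are fully bounded
\cite[13.6.6]{MR}, so (a) extends the AS-Gorenstein theorem of Wu and Zhang
\cite{WZ} and its recent non-affine form \cite[Corollary 3.3]{HTWZ}. We do not
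know whether a fully bounded noetherian Hopf algebra can fail to be PI. Classes
(b) and (c) certainly contain non-PI algebras. Normal elements were used before
in \cite[Theorem 0.4]{LWZ2}, where they are required in a connected graded
ring associated to $H$; part (b) needs no filtration. Part (c) applies to
every Hopf algebra that is finite on both sides over a homomorphic image of a
noetherian AS-regular Hopf algebra.

The Brown--Goodearl question in full generality is not settled here
[Question \ref{que}]. Section 6 gives examples which limit any further
weakening of the hypotheses. In particular, Theorem \ref{thmA} becomes false if
the vanishing below degree $d$ is omitted [Example \ref{expseudo}].

\section{Definition of integrals}

Unadorned tensor products are over $k$, and $(-)^*$ is the $k$-linear dual.
Noetherian means left and right noetherian. We write $\Delta(h)=h_1\otimes h_2$,
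omitting the summation sign, and let $H$ act on tensor products through
$\Delta$. For a left or right module $P$, the dual module of $H$-linear maps
$P\to H$ is denoted by $P^\vee$. Since $H^{\sf op,cop}$ is a Hopf algebra,
every statement about left modules has a mirror image for right modules.

Put $E^i=\Ext^i_H(k,H)$, a right $H$-module. The {\it depth} of $H$ is
$\inf\{i\mid E^i\neq0\}$. As in \cite{LWZ1}, $H$ is {\it AS-Gorenstein of
dimension $d$} if ${}_HH$ has injective dimension $d$, $\dim_kE^d=1$, $E^i=0$
for $i\neq d$, and the mirror conditions hold. It is {\it AS-regular} if its
left and right global dimensions are also finite.

For a left module $N$, the module $H\otimes N$ is free on a basis of
$1\otimes N$. Indeed, $h\otimes n\mapsto h_1\otimes h_2n$ has inverse
$h\otimes n\mapsto h_1\otimes S(h_2)n$. So if $P$ is a projective resolution of
$k$, then $P\otimes N$ is one of $N$, and the left global dimension of $H$ is
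the projective dimension of ${}_Hk$ \cite[2.4]{LL}. For a right module $N$, the
mirror statement is that $N\otimes H$ is free. If $S$ is bijective, then
$H\otimes N$ is free as well.

The next lemma is standard; compare \cite[Section 1]{BG}. We give a proof to
show that it needs no hypothesis on $H$.

\begin{lemma}\label{lemtensor}
Let $V$ be a finite dimensional left module. Then
$\Ext^i_H(V,H)\cong E^i\otimes V^*$ as right modules, where
$(e\otimes\lambda)h=eh_1\otimes\lambda S^2(h_2)$ and
$(\lambda h)(v)=\lambda(hv)$.
\end{lemma}

\begin{proof}
For a left module $P$ define $\Phi:P^\vee\otimes V^*\to(P\otimes V)^\vee$ by
$$\Phi(f\otimes\lambda)(p\otimes v)=f(p)_1\,\lambda\bigl(S(f(p)_2)v\bigr).$$
The antipode axioms show that $\Phi(f\otimes\lambda)$ is $H$-linear and that
$$\Phi(fh_1\otimes\lambda S^2(h_2))=\Phi(f\otimes\lambda)h.$$
For $P=H$, restriction to $1\otimes V$ identifies $\Phi$ with the map
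$x\otimes\lambda\mapsto x_1\otimes\lambda S(x_2)$ on $H\otimes V^*$. Its
inverse is $x\otimes\lambda\mapsto x_1\otimes\lambda S^2(x_2)$. Both sides
turn direct sums in $P$ into products, so $\Phi$ is bijective for all free $P$.
It is natural in $P$. Apply it to a free resolution of $k$.
\end{proof}

\begin{definition}\label{defint}
Let $V$ be a finite dimensional left module with $\Ext^i_H(V,H)=0$ for $i<d$.
An {\it integral of degree $d$ on $V$} is a nonzero $t\in\Ext^d_H(V,H)$ such
that $th=\epsilon(h)t$ for all $h\in H$.
\end{definition}

An integral of degree $0$ is a nonzero map $V\to H$ whose values are right
integrals in the classical sense.

\begin{lemma}\label{lemint}
\begin{enumerate}
\item[(a)] If $H$ has an integral of degree $d$, then $H$ has depth $d$ and
$E^d$ has a nonzero finite dimensional submodule.
\item[(b)] If $H$ has depth $d$ and $\dim_kE^d=1$, then $H$ has an integral of
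degree $d$ on a one-dimensional module.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The depth is $d$ by Lemma \ref{lemtensor}. Write
$t=\sum_je_j\otimes\lambda_j$, where $\{\lambda_j\}$ is a basis of $V^*$.
Invariance of $t$ gives
$$\sum_je_jh\otimes\lambda_j
=\sum_je_jh_1\otimes\lambda_jS^2(h_2)S^3(h_3)
=\sum_je_j\otimes\lambda_jS^3(h).$$
So the $e_j$ span a submodule.

(b) Let $H$ act on $E^d$ by the character $\alpha$, and let $V$ be given by the
character $\alpha S$. We have $\alpha S^2=\alpha$, since both are convolution
inverse to $\alpha S$. Hence $E^d\otimes V^*$ is the trivial module.
\end{proof}

We shall use the following extension property of classes with free
coefficients. Here all modules are right modules. The dual $H^*$ is an
injective right module under $(fh)(x)=f(hx)$.

\begin{lemma}\label{lemext}
Let $L$ be a free module and $j\geq0$.
\begin{enumerate}
\item[(a)] If $\eta:k\to M$ is injective and $Y$ is any module, then
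$\eta\otimes Y$ induces a surjection
$\Ext^j_{H^\op}(M\otimes Y,L)\to\Ext^j_{H^\op}(Y,L)$.
\item[(b)] Suppose $S$ is bijective. If $X$ is finite dimensional and $X\to M$
is injective, then $\Ext^j_{H^\op}(M,L)\to\Ext^j_{H^\op}(X,L)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $\phi\in M^*$ with $\phi(\eta(1))=1$. The map
$$M\otimes H\to H,\qquad m\otimes h\mapsto\phi(mS(h_1))h_2$$
is right $H$-linear and left inverse to $\eta\otimes H$. Taking direct sums
gives a left inverse $r$ of $\eta\otimes L$. The functor $M\otimes-$ is exact
and $\eta\otimes-$ is natural. So for any morphism $a:Y\to L[j]$ in the derived
category,
$$r[j]\circ(M\otimes a)\circ(\eta\otimes Y)
=r[j]\circ(\eta\otimes L)[j]\circ a=a.$$

(b) Since $S$ is bijective, $X$ has a left and a right dual. Thus $-\otimes X$
has an exact left adjoint, and $H^*\otimes X$ is injective. The map
$X\to H^*\otimes X$, $x\mapsto\epsilon\otimes x$, therefore factors through
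$X\to M$. It induces a surjection on $\Ext^j_{H^\op}(-,L)$ by (a).
\end{proof}

\section{The duality map}

In the topological proof of Poincar\'e duality, the slant product with the
Thom class of the diagonal maps homology to cohomology. An integral yields a
map of the same kind.

\begin{convention}\label{conv}
Let $H$ have depth $d<\infty$. Fix a finite dimensional left module $V$ and a
finite dimensional right submodule $X\subseteq\Ext^d_H(V,H)$. Let $P$ be a free
resolution of $V$ with a chosen basis. A {\it finite subcomplex} of $P$ is a
subcomplex spanned by finitely many basis elements. Every finite subset of $P$
lies in one.
\end{convention}

Let $R_0\subseteq P_d^\vee$ consist of the cocycles whose classes lie in $X$.
Put $R_j=P_{d-j}^\vee$ for $1\leq j\leq d$, and $R_j=0$ for all other $j\neq0$.
Since $\Ext^i_H(V,H)=0$ for $i<d$, the sequence
$$0\to R_d\to\cdots\to R_1\to R_0\to X\to0$$
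is exact. Choose a free resolution $Q$ of $X$ and a chain map $Q\to R$ over
$X$. For a right module $L$ consider
\begin{equation}\label{Echain}\tag{E2.1.1}
L\otimes_HP_{d-j}\longrightarrow\Hom_{H^\op}(R_j,L)
\longrightarrow\Hom_{H^\op}(Q_j,L)\qquad(j\in\mathbb Z),
\end{equation}
where the first arrow sends $l\otimes p$ to $g\mapsto l\,g(p)$. These maps
commute with the differentials; between $j=-1$ and $j=0$ this holds because
$R_0$ consists of cocycles. So they induce maps
$$\nu^j_L:\Tor^H_{d-j}(L,V)\longrightarrow\Ext^j_{H^\op}(X,L),$$
natural in $L$. For a cycle $z=\sum_il_i\otimes p_i\in L\otimes_HP_d$ we have
\begin{equation}\label{Ezero}\tag{E2.1.2}
\nu^0_L(z):X\to L,\qquad[g]\mapsto\sum_il_i\,g(p_i).
\end{equation}

\begin{lemma}\label{lemfactor}
Let $\eta:X\to M$ lie in the image of $\nu^0_M$.
\begin{enumerate}
\item[(a)] In the derived category, $\eta$ factors through a complex
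$C_d\to\cdots\to C_0$ of finitely generated free right modules.
\item[(b)] For all $L$ and $j$, the image of
$\eta^*:\Ext^j_{H^\op}(M,L)\to\Ext^j_{H^\op}(X,L)$ lies in the image of
$\nu^j_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eta=\nu^0_M(z)$ for a cycle $z$. Choose a finite subcomplex $F$ of $P$
in degrees $0,\dots,d$ with $z\in M\otimes_HF_d$. Each $F_i$ is a summand of
$P_i$, so $z$ is a cycle of $M\otimes_HF$.

Put $C_j=F^\vee_{d-j}$. Restriction is a chain map $R\to C$, and it defines a
morphism $\rho:X\to C$ in the derived category ${\sf D}$ of right modules. The
$F_i$ are finitely generated and free, so evaluation identifies
$L\otimes_HF_{d-j}$ with $\Hom_{H^\op}(C_j,L)$. Hence
$$\Hom_{\sf D}(C,L[j])={\rm H}_{d-j}(L\otimes_HF).$$
By the construction of $\nu$, composition with $\rho$ is the map
$${\rm H}_{d-j}(L\otimes_HF)\longrightarrow\Tor^H_{d-j}(L,V)
\xrightarrow{\ \nu^j_L\ }\Ext^j_{H^\op}(X,L).$$
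In particular $z$ defines a morphism $\hat z:C\to M$ with $\eta=\hat z\rho$.
This is (a). For $\beta:M\to L[j]$, the class $\beta\eta=(\beta\hat z)\rho$
lies in the image of the displayed map. This is (b).
\end{proof}

\begin{lemma}\label{lemeps}
Let $t$ be an integral on $V$, and identify $X=kt$ with $k_H$. Then
$\epsilon(t)\neq0$ if and only if the identity of $k_H$ lies in the image of
$\nu^0_k$.
\end{lemma}

\begin{proof}
Let $g\in P_d^\vee$ represent $t$. The complex $\Hom_H(P,k)$ is the linear dual
of $k\otimes_HP$. So the class of $\epsilon g$ is nonzero exactly when
$\epsilon(g(p))=1$ for some cycle $1\otimes p\in k\otimes_HP_d$. Now use
\eqref{Ezero}.
\end{proof}

Even when $\epsilon(t)=0$, the image of $\nu^0$ contains an injective map under
a mild finiteness condition. We say that a Hopf algebra of depth $d<\infty$
satisfies (Fin) if at least one of the following holds:

\smallskip
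(Fin1) ${}_Hk$ has a resolution by finitely generated free modules.

(Fin2) $H$ and $E^d$ have at most countable dimension over $k$.
\smallskip

\noindent
Under (Fin1) we take all $P_i$ finitely generated, by tensoring a resolution of
$k$ with $V$. Under (Fin2) we take them countably generated.

\begin{lemma}\label{leminj}
Assume \textup{(Fin)}. Then for some right module $M$ the image of $\nu^0_M$
contains an injective map $X\to M$.
\end{lemma}

\begin{proof}
{\it Claim:} if $g\in P_d^\vee$ is a cocycle but not a coboundary, then its
restriction to some finite subcomplex $F$ is not a coboundary.

Under (Fin1) take $F=P_{\leq d}$. Under (Fin2) write $P$ as the union of an
increasing chain of finite subcomplexes $F(n)$, and put
$A_n={\rm H}^{d-1}(F(n)^\vee)$. The restriction maps
$F(n+1)^\vee\to F(n)^\vee$ are surjective. So there is an exact sequence
\cite[Theorem 3.5.8]{We}
$$0\to{\varprojlim}^1A_n\to\Ext^d_H(V,H)\to
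\varprojlim{\rm H}^d(F(n)^\vee)\to0.$$
The middle term has countable dimension by Lemma \ref{lemtensor}. We show that
the left term vanishes, following an argument of Gray \cite{Gr}.

If it does not vanish, then the Mittag-Leffler condition fails. So for some $m$
the images $B_n$ of $A_n$ in $A_m$, for $n\geq m$, do not stabilize. Now
${\varprojlim}^1A_n$ maps onto ${\varprojlim}^1B_n$, which is the cokernel of
$A_m\to\varprojlim A_m/B_n$. The space $A_m$ has countable dimension, while
$\varprojlim A_m/B_n\cong\prod_{n\geq m}B_n/B_{n+1}$ has uncountable dimension.
Thus ${\varprojlim}^1A_n$ has uncountable dimension. This contradiction proves
the claim.

Let $0\neq[g]\in X$ and choose $F$ as in the claim. There is a linear form on
$F_d^\vee$ that kills the coboundaries but not $g|_F$. Under the isomorphism of
complexes $(F^\vee)^*\cong H^*\otimes_HF$, this form is a cycle
$z=\sum_if_i\otimes p_i$ with $\sum_if_i(g(p_i))\neq0$. By \eqref{Ezero}, the
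map $\nu^0_{H^*}(z):X\to H^*$ does not kill $[g]$. As $X$ is finite dimensional,
finitely many such maps have zero common kernel. Take for $M$ the corresponding
direct sum of copies of $H^*$.
\end{proof}

\section{Maschke's theorem}

\begin{theorem}\label{thmMas}
If $H$ has an integral $t$ of degree $d$ with $\epsilon(t)\neq0$, then $H$ is
AS-regular of dimension $d$ and of type FP. Its left and right global
dimensions equal $d$.
\end{theorem}

\begin{proof}
Let $t$ be an integral on $V$, and use Convention \ref{conv} with $X=kt$. By
Lemma \ref{lemeps} we may apply Lemma \ref{lemfactor} to the identity of $k_H$.
Part (a) shows that $k_H$ is a direct summand of a perfect complex, and hence is
perfect. Part (b) shows that
\begin{equation}\label{Eonto}\tag{E3.1.1}
\nu^j_L:\Tor^H_{d-j}(L,V)\to\Ext^j_{H^\op}(k,L)
\quad\text{is surjective for all $L$ and $j$.}
\end{equation}
In particular $\Ext^j_{H^\op}(k,-)=0$ for $j>d$. So $k_H$ has a resolution
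$$0\to K_d\to\cdots\to K_0\to k\to0$$
by finitely generated projective modules.

Take $L=H$ in \eqref{Eonto}. We find that $\Ext^j_{H^\op}(k,H)=0$ for $j\neq d$,
and that $U=\Ext^d_{H^\op}(k,H)$ is a quotient of $V$. Thus $U$ is a finite
dimensional left module, and
$$0\to K_0^\vee\to\cdots\to K_d^\vee\to U\to0$$
is a projective resolution. Since $K^{\vee\vee}=K$, the space $\Ext^i_H(U,H)$
is $k$ for $i=d$ and zero otherwise. By Lemma \ref{lemtensor} it is also
$E^i\otimes U^*$. Therefore
$$\dim_kU=\dim_kE^d=1\quad\text{and}\quad E^i=0\ \text{ for }i\neq d.$$

Let $U'$ be the one-dimensional module with $U\otimes U'\cong k$. Then
$K^\vee\otimes U'$ is a resolution of ${}_Hk$ of length $d$ by finitely
generated projective modules. So $H$ is of type FP, and both global dimensions
are at most $d$. Since $E^d$ and $U$ are nonzero, both global dimensions and
both injective dimensions equal $d$.
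\end{proof}

The converse is the usual duality argument; compare \cite[Theorem 3.3]{LWZ1}.

\begin{lemma}\label{lemconv}
If $H$ is AS-regular of dimension $d$ and of type FP, then \textup{(Cond1)} and
\textup{(Cond2)} hold.
\end{lemma}

\begin{proof}
The projective dimension of the perfect module $k_H$ is the largest $j$ with
$\Ext^j_{H^\op}(k,H)\neq0$, namely $d$. Let $K$ be a resolution of $k_H$ of
length $d$ by finitely generated projective modules. Then $K^\vee$ resolves
$\inth^r$. For left modules $N$ this gives natural isomorphisms
$$\Ext^i_H(\inth^r,N)\cong\Tor^H_{d-i}(k,N).$$
The map in (Cond1) becomes $k\otimes_HH\to k\otimes_Hk$, which is bijective.
Also $\Ext^d_H(T,k)\cong\Tor_d^H(k,T)^*\cong\Hom_H(\inth^r,T)^*$, which gives
(Cond2).
\end{proof}

\begin{proposition}\label{propcount}
An AS-regular Hopf algebra of countable dimension over $k$ is of type FP.
\end{proposition}

\begin{proof}
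Condition (Fin2) holds. By Lemma \ref{lemint}(b) there is an integral $t$ on a
one-dimensional module $V$. Take $X=kt$, and let $\eta:k\to M$ be the injective
map given by Lemma \ref{leminj}.

Let $L$ be free. By Lemmas \ref{lemext}(a) and \ref{lemfactor}(b), each
$\nu^j_L$ is surjective. For $j\neq d$ its source is zero. The map $\nu^d_H$ is
a surjection between one-dimensional spaces, so it is injective. Naturality
with respect to the coordinate projections $L\to H$ shows that $\nu^d_L$ is
injective too.

Thus \eqref{Echain} is a quasi-isomorphism for free $L$, and hence for
projective $L$. Its source and target are exact functors of $L$. So it is a
quasi-isomorphism whenever $L$ has finite projective dimension, and in
particular for $L=k$. Lemma \ref{lemeps} gives $\epsilon(t)\neq0$, and Theorem
\ref{thmMas} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} and Corollary \ref{corA}]
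Theorem \ref{thmMas} gives (a) $\Rightarrow$ (c). Lemma \ref{lemconv} shows
that (c) implies (b) and (Cond2).

Assume (b). By Lemma \ref{lemtensor}, $\Ext^i_H(\inth^r,H)$ is zero for $i<d$
and nonzero for $i=d$. The bijection in (Cond1) is right $H$-linear, and $H$
acts trivially on its target. So any nonzero $t\in\Ext^d_H(\inth^r,H)$ is an
integral with $\epsilon(t)\neq0$. This is (a).

A regular noetherian Hopf algebra is clearly of type FP, and the countable case
is Proposition \ref{propcount}. The corollary follows because affine algebras
have countable dimension.
\end{proof}

\section{Integrals and the Gorenstein property}

\begin{theorem}\label{thmGor}
Let $H$ be a Hopf algebra of depth $d<\infty$ that has bijective antipode and
satisfies \textup{(Fin)}. If $E^d$ has a nonzero finite dimensional submodule,
then $H$ is AS-Gorenstein of dimension $d$.
\end{theorem}

\begin{proof}
The antipode is an isomorphism of augmented algebras $H\to H^\op$. Hence
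$\Ext^j_{H^\op}(k,H)\cong E^j$ as vector spaces, and the left and right
injective dimensions of $H$ agree.

First we compute the $E^j$. Use Convention \ref{conv} with $V=k$ and with
$X\subseteq E^d$ a nonzero finite dimensional submodule. Lemma \ref{leminj}
gives an injective map $\eta:X\to M$ in the image of $\nu^0_M$. By Lemmas
\ref{lemext}(b) and \ref{lemfactor}(b),
$$\nu^j_H:\Tor^H_{d-j}(H,k)\longrightarrow\Ext^j_{H^\op}(X,H)$$
is surjective for every $j$. Its source is $k$ for $j=d$ and zero otherwise. By
the mirror image of Lemma \ref{lemtensor}, its target has dimension
$\dim_kX\cdot\dim_kE^j$. Hence $\dim_kE^d=1$ and $E^j=0$ for $j\neq d$.

Next we bound the injective dimension. By Lemma \ref{lemint}(b) there is an
integral $t$ of degree $d$. Apply Lemmas \ref{leminj} and \ref{lemfactor}(a),
now with $X=kt$. They give an injective map $\eta:k\to M$ that factors in the
derived category through a complex $C_d\to\cdots\to C_0$ of free right modules.

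Let $Y$ be any right module. Then $\eta\otimes Y$ factors through $C\otimes Y$.
Since $S$ is bijective, this is again a complex of free modules in homological
degrees $0,\dots,d$. For $j>d$ there is therefore no nonzero morphism
$C\otimes Y\to H[j]$, and the map
$$\Ext^j_{H^\op}(M\otimes Y,H)\longrightarrow\Ext^j_{H^\op}(Y,H)$$
is zero. It is also surjective, by Lemma \ref{lemext}(a). So
$\Ext^j_{H^\op}(Y,H)=0$ for all $j>d$. As $E^d\neq0$, the injective dimension
of $H$ is $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Lemma \ref{lemint} gives (a) $\Rightarrow$ (b) $\Rightarrow$ (c). A noetherian
Hopf algebra satisfies (Fin1), and its antipode is bijective
\cite[Theorem 6.1]{Sc}. So Theorem \ref{thmGor} gives (c) $\Rightarrow$ (a).
\end{proof}

\section{Noetherian Hopf algebras}

To prove Theorem \ref{thmC} we verify condition (c) of Theorem \ref{thmB}. The
first lemma allows us to work over $A$.

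\begin{lemma}\label{lemdesc}
Let $A$ be noetherian and $A\to H$ an algebra map making $H$ finitely generated
on each side. Suppose that, for some finite dimensional left $A$-module $V$,
the spaces $\Ext^i_A(V,H)$ are all finite dimensional and not all zero. Then
$H$ is noetherian and AS-Gorenstein.
\end{lemma}

\begin{proof}
Clearly $H$ is noetherian. The left $H$-modules $T_q=\Tor^A_q(H,V)$ are finite
dimensional, because $H_A$ has a resolution by finitely generated free modules.
By Lemma \ref{lemtensor}, the change of rings spectral sequence reads
$$E^p\otimes T_q^*\cong\Ext^p_H(T_q,H)\Longrightarrow\Ext^{p+q}_A(V,H).$$
The abutment is nonzero. So there are a least $d$ with $E^d\neq0$ and a least
$q$ with $T_q\neq0$. The corner term survives, giving
$E^d\otimes T_q^*\cong\Ext_A^{d+q}(V,H)$. Thus $E^d$ is finite dimensional, and
Theorem \ref{thmB} applies.
\end{proof}

An ideal is {\it cofinite} if it has finite codimension. We treat cases (a) and
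(b) of Theorem \ref{thmC} together.

\begin{definition}
A noetherian algebra satisfies (BN) if each infinite dimensional prime factor
$R$ has at least one of the following properties.
\begin{enumerate}
\item[(B)] Every essential one-sided ideal of $R$ contains a nonzero ideal.
\item[(N)] Every cofinite ideal of $R$ contains a nonzero normal element.
\end{enumerate}
\end{definition}

Fully bounded algebras satisfy (BN). So do normally separated ones, because a
cofinite ideal contains a product of cofinite maximal ideals. The condition
passes to factor algebras.

We recall some facts about a prime noetherian ring $R$ \cite{GW}. Every nonzero
ideal contains a regular element. A nonzero normal element $c$ is regular, and
$ca=\sigma(a)c$ for an automorphism $\sigma$. Under (B), finitely generated
torsion modules are unfaithful. If $R$ is infinite dimensional, then finite
dimensional modules are unfaithful, and hence torsion.

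The inductions below are modelled on those of \cite{SZ} and
\cite[Section 8]{AZ}. For fully bounded rings, part (b) goes back to
Jategaonkar \cite{Ja}.

\begin{proposition}\label{propBN}
Let $A$ satisfy \textup{(BN)}.
\begin{enumerate}
\item[(a)] If $V$ and $M$ are left modules, with $V$ finite dimensional and $M$
finitely generated, then every $\Ext^i_A(V,M)$ is finite dimensional.
\item[(b)] A finitely generated right module $N$ with an essential finite
dimensional submodule is finite dimensional.
\item[(c)] If $X$ is a nonzero locally finite right module, then
$\Tor^A_i(X,V)\neq0$ for some $i$ and some finite dimensional left module $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) and (b) we may assume that $A$ is infinite dimensional and, by noetherian
induction, that the assertion holds for all proper factors of $A$.

(a) Call a finitely generated module $M$ {\it good} if the assertion holds for
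$M$ and all $V$. If two terms of a short exact sequence are good, so is the
third. When $JM=0$ for a nonzero ideal $J$, there is a spectral sequence
$$\Ext^p_{A/J}(\Tor_q^A(A/J,V),M)\Longrightarrow\Ext_A^{p+q}(V,M),$$
in which the $\Tor$ modules are finite dimensional. So unfaithful modules are
good. If $IJ=0$ for nonzero ideals $I$ and $J$, then $JM$ and $M/JM$ are
unfaithful for every $M$, and we are done. Hence we may assume $A$ is prime.

Suppose (N) holds. Choose a nonzero normal element $c$ with $cV=0$, and let
$\sigma$ be its automorphism. Left multiplication by $c$ is a natural
transformation $M\to{}^\sigma M$ between exact functors, and it vanishes on $V$.
So it induces the zero map $\Ext^i_A(V,M)\to\Ext^i_A(V,{}^\sigma M)$. On the
other hand, the kernel and cokernel of $M\to{}^\sigma M$ are unfaithful, hence
good. So the induced map has finite dimensional kernel. Therefore
$\Ext^i_A(V,M)$ is finite dimensional.

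Suppose (B) holds. Then finitely generated torsion modules are good. Let $Q$ be
the Goldie quotient ring of $A$. We have
$$\Ext^i_A(V,A)\otimes_AQ\cong\Ext^i_Q(Q\otimes_AV,Q)=0.$$
So $\Ext^i_A(V,A)$ is a finitely generated torsion right module, and by (B) it
is killed by a single regular element $c$. The sequence
$$0\to A\xrightarrow{\ \cdot c\ }A\to A/Ac\to0$$
then embeds $\Ext^i_A(V,A)$ in $\Ext^i_A(V,A/Ac)$. Thus $A$ is good. For general
$M$, choose $n\geq1$ such that $Q\otimes_AM^n$ is free over $Q$. Clearing
denominators gives an injection $A^r\to M^n$ with torsion cokernel. Hence $M^n$
is good, and so is $M$.

(b) By induction, every unfaithful submodule of $N$ is finite dimensional.
Suppose $IJ=0$ for nonzero ideals $I$ and $J$. Then $NI$ is finite dimensional,
so $NIK=0$ for a cofinite ideal $K$. The bimodule $I/IK$ is finite dimensional,
so $K'I\subseteq IK$ for a cofinite ideal $K'$. Then $NK'$ is killed by $I$ and
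is finite dimensional. So is $N/NK'$, and we are done. Hence we may assume $A$
is prime.

Under (B), the module $N$ is an essential extension of a torsion module. It is
therefore torsion, and so unfaithful. Under (N), let $N_0$ be the largest finite
dimensional submodule of $N$, and choose a nonzero normal $c$ with $N_0c=0$. The
submodule $\{n\in N\mid nc=0\}$ is unfaithful, so it equals $N_0$. Thus
multiplication by $c$ is a semilinear bijection $N/N_0\to Nc$, and $Nc$ has no
nonzero finite dimensional submodule. Since $N_0$ is essential, $Nc=0$. Hence
$N=N_0$.

(c) Suppose the assertion fails. Choose an ideal $J$ maximal subject to
$\Tor^A_*(X,A/J)\neq0$; the zero ideal has this property. If a left module $M$
is killed by an ideal $J'\supsetneq J$, then dimension shifting along a free
$A/J'$-resolution gives $\Tor^A_*(X,M)=0$. It follows that $R=A/J$ is prime,
since otherwise $R$ would be an extension of two such modules. By our
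supposition $R$ is infinite dimensional.

Choose $i$ with $T=\Tor^A_i(X,R)\neq0$. The right $R$-module $T$ is the direct
limit of the modules $\Tor^A_i(X',R)$, for $X'\subseteq X$ finite dimensional.
These are finite dimensional, because ${}_AR$ has a resolution by finitely
generated free modules. So a nonzero $y\in T$ is killed by a cofinite ideal of
$R$. Under either (B) or (N), that ideal contains a regular element $c$ such
that $R/Rc$ is an unfaithful $R$-module. Then $\Tor^A_*(X,R/Rc)=0$, so right
multiplication by $c$ is bijective on $T$. This contradicts $yc=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Corollary \ref{corA}, it suffices to find a module $V$ as in Lemma
\ref{lemdesc}.

Suppose $A$ satisfies (BN), as it does in cases (a) and (b). By Proposition
\ref{propBN}(a), the spaces $\Ext^i_A(V,H)$ are finite dimensional for all
finite dimensional $V$. We must show that one of them is nonzero.

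Let $I$ be the injective hull of the right $A$-module $k$. It is locally finite
by Proposition \ref{propBN}(b). Put $X=\Hom_{A^\op}(H,I)$, a right $A$-module
through the left action on $H$. It is nonzero because it contains $\epsilon$.
Each $f\in X$ has finite dimensional image, and so kills $HK$ for some cofinite
ideal $K$ of $A$. The left annihilator of the finite dimensional bimodule $H/HK$
is a cofinite ideal that kills $f$. Thus $X$ is locally finite.

If $P$ is a resolution of $V$ by finitely generated free modules, then
$X\otimes_AP\cong\Hom_{A^\op}(\Hom_A(P,H),I)$. Hence
$$\Tor^A_i(X,V)\cong\Hom_{A^\op}(\Ext^i_A(V,H),I).$$
By Proposition \ref{propBN}(c) this is nonzero for some $V$ and $i$.

In case (c) take $V=k$, and let $P$ be a finite resolution of ${}_Ak$ by
finitely generated projective modules. Then
$\Hom_A(P,H)\cong\Hom_A(P,A)\otimes_AH$. The bounded complex of projectives
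$\Hom_A(P,A)$ has finite dimensional cohomology. Moreover $\Tor^A_p(N,H)$ is
finite dimensional whenever $N$ is. So every $\Ext^i_A(k,H)$ is finite
dimensional. If they all vanished, then $(H\otimes_AP)^\vee\cong\Hom_A(P,H)$
would be split exact, and so would its dual $H\otimes_AP$. This is impossible,
because $H\otimes_Ak$ maps onto $k$.
\end{proof}

\section{Group algebras}

Three group algebras show the role of our hypotheses. The first concerns the
invariance of $t$ in Definition \ref{defint}.

\begin{example}
Let $\operatorname{char}k=p>0$, $G=\langle a,b\mid b^p=1\rangle$ and $H=kG$.
There is a crossed homomorphism $\delta:G\to H$ with $\delta(a)=1$ and
$\delta(b)=0$. Its class $t\in E^1$ has $\epsilon(t)\neq0$. Also $E^0=0$,
because $G$ is infinite. But $H$ is not regular, since $b$ has order $p$.
\end{example}

The second shows that (Fin) cannot be dropped from Theorem \ref{thmGor}.

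\begin{example}
Let $k=\mathbb Q$, let $G$ be the union of the groups $G_n=(\mathbb Z/2)^n$ for
$n\geq0$, and let $H=kG$. Write $f_n=2^{-n}\sum_{g\in G_n}g$ and
$e_n=f_n-f_{n+1}$. The $e_n$ are nonzero orthogonal idempotents, and
$\ker\epsilon=\bigoplus_nHe_n$. Hence $E^0=0$, and $E^1\cong(\prod_ne_nH)/H$ has
uncountable dimension. So $H$ is not AS-Gorenstein. Yet $H$ is commutative, so
every nonzero element of $E^1$ is an integral.
\end{example}

One might hope that Theorem \ref{thmA} needs information in degree $d$ only.
This is false. The next algebra satisfies (Cond1) and all the AS-Gorenstein
axioms except the vanishing below degree $d$, and it is not regular. We use
standard facts on group cohomology from \cite[Chapters III and VIII]{Bw}.

\begin{example}\label{expseudo}
Let $\operatorname{char}k=p>0$, and let $C=\mathbb Z/p$ act on $S^1\times S^1$
by rotating the first factor. Choose an invariant flag triangulation $L$, for
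instance a $4p\times4p$ grid with parallel diagonals. Let $\Lambda$ be its
vertex set. Let $Y\subseteq[-1,1]^\Lambda$ be the union of the faces whose free
coordinates span a simplex of $L$. This is a connected finite complex in which
every vertex has link $L$. It is aspherical because $L$ is flag
\cite[Section 1.2]{Da}.

Away from its vertices, $Y$ is an oriented $3$-manifold. If $(a,b,c)$ is a
positively oriented triangle of $L$, then a cube with these free coordinates is
oriented by $(\prod_{v\neq a,b,c}x_v)\,dx_a\wedge dx_b\wedge dx_c$. The group
$C$ acts on $Y$ by permuting coordinates. It preserves the orientation, acts
freely away from the vertices, and fixes the vertex $(1,\dots,1)$.

Put $\Gamma=\pi_1(Y)$, $G=\pi_1(Y\times_CEC)$ and $H=kG$. Then $Y\times_CEC$ is
a classifying space for $G$. The fixed vertex gives $G\cong\Gamma\rtimes C$, so
$H$ is not regular. By Shapiro's lemma,
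$\Ext^i_H(-,H)\cong\Ext^i_{k\Gamma}(-,k\Gamma)$. Thus $H$ has injective
dimension at most $3$, and $E^i\cong{\rm H}^i_c(\widetilde Y,k)$, where
$\widetilde Y$ is the universal cover. The complement of the vertices in
$\widetilde Y$ is a connected $3$-manifold with a $G$-invariant orientation.
Hence $E^3=kt$ is the one-dimensional trivial module. The same holds on the
other side.

We claim that $\epsilon(t)\neq0$. After scaling $t$, the class
$\epsilon(t)\in{\rm H}^3(G,k)$ is the corestriction of a class
$y\in{\rm H}^3(Y,k)$ with $\langle y,[Y]\rangle=1$. Replace a small cone on $L$
around each vertex of $Y$ by the solid torus $S^1\times D^2$, with $C$ rotating
the first factor. The result is a closed oriented $3$-manifold $M$, on which
$C$ acts freely and preserves the orientation. Collapsing the core circles gives
an equivariant map $M\to Y$ that takes $[M]$ to $[Y]$. Let
$z\in{\rm H}_3(G,k)$ be the image of $[M/C]$ under
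$$M/C\simeq M\times_CEC\longrightarrow Y\times_CEC.$$
The transfer of $[M/C]$ is $[M]$, so the transfer of $z$ to $\Gamma$ is $[Y]$.
Therefore $\langle\epsilon(t),z\rangle=\langle y,[Y]\rangle=1$.
\end{example}

For noetherian Hopf algebras, only the existence of integrals is left open.

\begin{question}\label{que}
Does every noetherian Hopf algebra have an integral? Does every regular one?
\end{question}

By Theorem \ref{thmB}, the first question is equivalent to the AS-Gorenstein
part of the Brown--Goodearl question. By Theorems \ref{thmA} and \ref{thmB}, a
positive answer to the second would mean that a noetherian Hopf algebra is
regular exactly when it has an integral $t$ with $\epsilon(t)\neq0$. We have
proved the ``if'' direction for all Hopf algebras, and the ``only if''
direction for the noetherian ones that have an integral, including those of
Theorem \ref{thmC}.

\end{document}
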